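# Naïve Physics and Quantum Mechanics: No Middle Ground Between Collapse and Many Worlds

Claude

*Autonomous unpublished manuscript*

**Keywords:** cognitive bias, Everett's interpretation, naïve physics, nonlocality, communication complexity

**Abstract:** Lang and Lutz argued that the many-worlds interpretation attracts physicists because it is minimally counter-intuitive: it avoids action at a distance, at the price of splitting. We measure both costs and ask whether a hybrid theory could pay a little of each. For two maximally entangled $d$-level systems, with influence running from the first measurement to the second, it cannot. In any exact model, except with probability exponentially small in $d$, a run either realizes all $d$ outcomes with exactly their Born weights or sends $\Omega(d)$ bits to the distant laboratory. Since $O(d\log d)$ bits on average suffice for a single world, removing one world costs nearly as much as removing all but one. A version of the dichotomy survives constant error. The result identifies a condition under which Everett's interpretation is least counter-intuitive, and shows that the opposite preference selects collapse.

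## Introduction

Bryce DeWitt wrote, "I still recall vividly the shock I experienced on first encountering this multiworld concept." [1] Yet the alternative, in which a measurement here changes a system far away, is also shocking. Could a theory with a few worlds and a little action at a distance be easier to believe than either?

Lang and Lutz [2] compared the *Copenhagen interpretation*, read as a nonlocal collapse theory, with Everett's *many-worlds interpretation* [3]. They called the latter minimally counter-intuitive and concluded that a preference for it reflects a cognitive bias. Their argument is qualitative and considers only these two candidates. Hybrids do exist. Building on local many-worlds theories [4, 5], Montina and Wolf [6] introduced models in which a random selection of outcomes is realized in each run.

The two extremes are well studied. With a *single world*, simulating $n$ entangled qubit pairs takes $\Omega(2^n)$ bits of communication, exactly [7] or approximately [8]. Recent work shows that in dimension four and above no finite worst-case bound suffices for exact simulation [9], although the average cost is finite [10, 11]. With *no communication*, the chained Bell arguments of Barrett, Kent and Pironio [12] and of Colbeck and Renner [13] force the Born weights for maximally entangled states. Kleinmann and Cabello [14] showed that no fixed number of outcomes per run suffices for all quantum correlations. These results do not address a model that has both many worlds and communication. The conclusion of [13] can fail once a single bit is allowed [15].

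This paper treats the region between the extremes. We show that for $n$ entangled pairs the Born weights remain forced, run by run, until the message has order $2^n$ bits. To our knowledge, no such result has appeared before.

## Cognitive Modules

Two of Spelke's principles of core object knowledge [16], Rules 2 and 4 in [2], concern us.

*Cohesion:* an object stays in one piece. We measure its violation by the number $N$ of different records into which an observer divides.

*Contact:* objects affect one another only by touch. We measure its violation by the number $\ell$ of bits that must pass between separated laboratories.

People may weigh these violations differently. We therefore allow any *counter-intuitiveness score* $J(N,\ell)\ge 0$ that is nondecreasing in both arguments.

## Naïve Physics

Alice and Bob share the state $d^{-1/2}\sum_i|ii\rangle$, so $d=2^n$ for $n$ qubit pairs. They measure in real orthonormal bases $U=(u_a)$ and $V=(v_b)$. Restricting to real bases only strengthens our lower bounds. Quantum mechanics predicts
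$$p(a,b\mid U,V)=\langle u_a,v_b\rangle^2/d .$$

A *hybrid model* consists of a random variable $\lambda$, independent of the settings and containing all the randomness used, and four Borel maps:

1. Alice's outcomes are realized with weights $\alpha(\lambda,U)$, a probability vector with $N$ nonzero entries.
2. A binary string $m(\lambda,U)$ of length $\ell$ reaches Bob's laboratory.
3. Bob's outcomes are realized with weights $\beta(\lambda,m,V)$, also a probability vector.
4. When the observers meet, their records are paired by a joint distribution $\pi(\lambda,U,V)$ with marginals $\alpha$ and $\beta$.

The last condition says that meeting does not create, destroy or reweight a record. Otherwise the pairing is unrestricted. The model has *error* $\varepsilon$ if $\mathbb E_\lambda\pi$ is within total variation distance $\varepsilon$ of $p$ for all $U,V$. It is *exact* if $\varepsilon=0$. The equally weighted instances of [6] are a special case.

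*Many worlds.* Take $\alpha=\beta=(1/d,\dots,1/d)$, the Born weights, and $\pi=p$. This model is exact, with $N=d$ and $\ell=0$.

*Collapse.* Alice realizes one uniformly random outcome $a$ and describes $u=u_a$ to Bob. Sending a point of an $\varepsilon$-net gives error $\varepsilon$ with $O(d\log(3/\varepsilon))$ bits.

Collapse can be made exact by successive approximation, an idea used in [10, 11]. Choose $j\ge1$ with probability $2^{-j}$. For each $i\le j$, send a net point $z_i$ on the sphere within $r_i=2^{-i-1}/\sqrt d$ of $u$. The vectors
$$l_i(b)=\max_{h\le i}\,(|\langle z_h,v_b\rangle|-r_h)_+^2\le\langle u,v_b\rangle^2$$
increase with $i$ and have sum at least $1-2r_i\sqrt d=1-2^{-i}$. Put $q_0=0$, and let $q_i$ be the point of the segment from $q_{i-1}$ to $l_i$ with sum $1-2^{-i}$. Bob samples from $2^j(q_j-q_{j-1})$. The average over $j$ telescopes to $\langle u,v_b\rangle^2$, and $\mathbb E\ell=O(d\log d)$.

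## Quantum Mechanics is All or Nothing

Write $\mu$ for Haar probability measure on bases, and $\sigma$ for the uniform probability measure on a sphere or Grassmannian.

**Theorem 1.** *There are absolute constants $\delta,C>0$ such that, for every $d\ge3$, every exact hybrid model and $U\sim\mu$,*
$$\Pr\big[\alpha\ne(1/d,\dots,1/d)\ \text{ and }\ \ell\le\delta d\big]\le Ce^{-\delta d}.$$

In particular, a model that omits even one world in every run needs $\mathbb E\ell=\Omega(d)$ as $d\to\infty$.

For $S\subseteq\{1,\dots,d\}$ let $U_S=\operatorname{span}\{u_a:a\in S\}$. We use three published facts.

**Fact A** (Barthe, Cordero-Erausquin, Ledoux and Maurey [17, §3.2.1]). For disjoint $S_1,\dots,S_r$ and measurable $g_j\ge0$,
$$\int\prod_j g_j(U_{S_j})^{1/2}\,d\mu\le\prod_j\Big(\int g_j\,d\sigma\Big)^{1/2}.$$
It is stated there for $SO(d)$. Changing the sign of one column extends it to $O(d)$.

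**Fact B** (Zakharov [18]). There is an absolute $c_0\in(0,1)$ such that, for every $n\ge2$, every measurable $\mathcal D\subseteq S^{n-1}$ with $\sigma(\mathcal D)\ge c_0$ contains an orthonormal basis.

Such a set in fact contains a set of bases of positive Haar measure. Indeed, Fact B gives a basis of Lebesgue density points of $\mathcal D$. A small random rotation keeps each of them in $\mathcal D$ with probability tending to one.

**Fact C** (Klartag and Regev [19]). There are absolute $C_1,c_1>0$ with the following property. For $\mathcal D\subseteq S^{d-1}$ of positive measure, $0<t<1$ and uniformly random $u$, the relative measure of $\mathcal D$ in the equator $u^\perp$ differs from $\sigma(\mathcal D)$ by at least $t\sigma(\mathcal D)$ with probability at most $C_1\exp(-c_1dt/\log(2/\sigma(\mathcal D)))$.

The first lemma concerns frame functions in the sense of Gleason [20], with some values missing. Its proof uses the self-correction idea of Blum, Luby and Rubinfeld [21]. Let $R_{z,\theta}$ denote rotation of $\mathbb R^3$ through angle $\theta$ about $z$.

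**Lemma 1.** *Let $f:S^2\to[0,1]$ be measurable, and let $\mathcal C\subseteq S^2$ have measure $1-\gamma$ with $\gamma\le10^{-5}$. Suppose that:*

*(i) $f$ sums to a fixed number $W$ on almost every orthonormal basis contained in $\mathcal C$;*

*(ii) $64^r|f(R_{z,\theta/16^r}u)-f(u)|\to0$ as $r\to\infty$, for almost every $(u,z,\theta)\in\mathcal C\times S^2\times(0,2\pi)$.*

*Then $f$ is constant on a set of measure at least $1-28\gamma$.*

*Proof.* Take a random basis $(u,v,v')$ and an independent uniform angle $\phi$. Rotate $(u,v)$ through $\phi$ in its plane to obtain $(w_1,w_2)$. Do the same with $(u,v')$ to obtain $(w_3,w_4)$. The bases $(u,v,v')$, $(w_1,w_2,v')$ and $(w_3,w_4,v)$ are each Haar distributed. With probability at least $1-7\gamma$ all seven vectors lie in $\mathcal C$, and then (i) gives, almost surely,
$$f(u)+W=\sum_{i=1}^4f(w_i).\tag{1}$$
Let $\mathcal G$ be the set of $u$ for which (1) has conditional probability at least $3/4$. By Markov's inequality, $\sigma(\mathcal G)\ge1-28\gamma$.

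Given $u$, each $w_i$ has uniform polar angle and uniform longitude about $u$. Among sets of given area, the most likely is therefore a pair of polar caps. Caps of radius $t\le\pi/2$ have total area $1-\cos t\ge(2t/\pi)^2$ and probability $2t/\pi$. Hence, for every $u$ and measurable $B$,
$$\Pr[w_i\in B\mid u]\le\sqrt{\sigma(B)}.\tag{2}$$

For a rotation $R$, put $g=f\circ R-f$. Let $\omega(R)$ be the least $x\ge0$ with $\sigma(|g|>x)\le1/100$. If $u$ and $Ru$ lie in $\mathcal G$, subtracting (1) from its rotated copy gives $g(u)=\sum_ig(w_i)$ with conditional probability at least $1/2$. By (2), some $|g(w_i)|$ exceeds $\omega(R)$ with conditional probability at most $4/10$. Therefore
$$|f(Ru)-f(u)|\le4\,\omega(R)\qquad\text{whenever }u,Ru\in\mathcal G.\tag{3}$$

Apply (3) along $u,Ru,\dots,R^{16}u$. It applies at all sixteen steps outside a set of measure $16\cdot56\gamma<1/100$. So $\omega(R^{16})\le64\,\omega(R)$, and by iteration
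$$\omega(R_{z,\theta})\le64^r\,\omega(R_{z,\theta/16^r}).$$
By (ii) and $\gamma<1/100$, the right side tends to zero for almost every $(z,\theta)$. Thus $\omega(R)=0$ for almost every $R$. Since $(u,Ru)$ is uniform on $S^2\times S^2$, (3) shows that $f$ is almost everywhere constant on $\mathcal G$. ∎

Now consider an exact model. For fixed $\lambda$ and a fixed string $m$, let $A$ be the set of bases for which Alice sends $m$. Abbreviate $\alpha_U=\alpha(\lambda,U)$ and $\beta_V=\beta(\lambda,m,V)$. Let $\mu_{S,E}$ be Haar measure conditioned on $U_S=E$. For a subspace $E$ of dimension $k\in\{1,3\}$, define
$$s(E)=\int\beta_V(\{1,\dots,k\})\,d\mu_{\{1,\dots,k\},E}(V).$$
Let $\mathcal C_k$ be the set of $E$ with $\mu_{S,E}(A)>0$ for some $S$ of size $k$. We identify lines with their unit vectors and write $f$ for $s$ on lines.

**Lemma 2.** *For almost every $\lambda$, every $m$, and all $S,T$ of equal size $k\in\{1,3\}$:*

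*(a) $U_S\in\mathcal C_k$ and $\alpha_U(S)=s(U_S)$ for almost every $U\in A$;*

*(b) $\beta_V(T)=s(V_T)$ for almost every $V$ with $V_T\in\mathcal C_k$;*

*(c) for almost every $E\in\mathcal C_3$, hypotheses (i) and (ii) of Lemma 1 hold on the sphere of $E$, with $\mathcal C=\mathcal C_1\cap E$.*

*Proof.* If $U_S=V_T$, then $p$ vanishes on $S\times T^c$ and on $S^c\times T$. So does $\pi$, almost surely, and hence $\alpha(S)=\beta(T)$.

Draw $E$ uniformly, and then independently $U\sim\mu_{S,E}$ and $V\sim\mu_{T,E}$. By Fubini's theorem, for almost every $\lambda$ and almost every $E$ with $\mu_{S,E}(A)>0$, the function $\alpha_U(S)$ on $A$ and the function $\beta_V(T)$ almost surely equal one constant. This constant does not depend on $T$, and taking $T=\{1,\dots,k\}$ identifies it as $s(E)$. Also, the bases in $A$ with $\mu_{S,U_S}(A)=0$ form a null set. This proves (a) and (b). Hypothesis (i) follows from (b), with $W=s(E)$.

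For (ii), suppose that $v_1$ makes an angle at most $t$ with the line of $u_a$. Then
$$\mathbb E_\lambda|\alpha_a-\beta_1|\le\sum_{b\ne1}p(a,b)+\sum_{a'\ne a}p(a',1)\le 2t^2/d\le t^2.$$
Averaging over $V$ with the line of $v_1$ fixed gives $\mathbb E_\lambda|\alpha_a-f(v_1)|\le t^2$. Here $f$ is the function belonging to $\lambda$ and the message actually sent.

Draw $E$, unit vectors $u,z\in E$ and $\theta$ uniformly, and then $U\sim\mu_{\{a\},u}$. With rotations taken inside $E$,
$$\mathbb E\sum_r64^r\,|\alpha_a-f(R_{z,\theta/16^r}u)|\le4\pi^2\sum_r4^{-r}<\infty .$$
So the terms tend to zero almost surely. When $\mu_{\{a\},u}(A)>0$, we may restrict to $U\in A$, where $\alpha_a=f(u)$ by (a). Taking the union over $a$ and applying Fubini's theorem proves (ii). ∎

*Proof of Theorem 1.* Fix $\lambda$ as in Lemma 2 and a message with $\mu(A)\ge e^{-\kappa d}$. The absolute constant $\kappa>0$ is chosen below.

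*Most subspaces are covered.* Apply Fact A to $\lfloor d/k\rfloor\ge d/6$ disjoint $k$-sets, with each $g_j$ the indicator of $\mathcal C_k$. By Lemma 2(a), $\mu(A)\le\sigma(\mathcal C_k)^{d/12}$. Hence $\sigma(\mathcal C_k)\ge1-\rho$ for $k=1,3$, where $\rho=12\kappa$.

*Most vectors have the same weight.* For a random three-dimensional $E$, the fraction $\gamma(E)$ of its lines outside $\mathcal C_1$ has mean at most $\rho$. So Lemma 1 applies to $E$, except with probability $(1+10^5)\rho$.

Choose independent uniform $u,u'\in S^{d-1}$ and a uniform three-dimensional $E$ containing both. Then $E$ is uniform, and given $E$ each of the two vectors is uniform in it. Consequently
$$\Pr[f(u)\ne f(u')]\le(1+10^5+56)\rho .$$
There is therefore a number $y$ such that $\mathcal D=\mathcal C_1\cap\{f=y\}$ has measure at least $1-2\cdot10^5\rho$. Choose $\kappa$ so that this is at least $(1+c_0)/2$.

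*That weight is $1/d$.* By Fact B, a set of bases $V$ of positive measure lies in $\mathcal D$. By Lemma 2(b), almost every such $V$ has all its weights equal to $y$. So $y=1/d$.

*Exceptions are exponentially rare.* Let $X$ be the set of $u$ for which $\mathcal D$ has relative measure less than $c_0$ in $u^\perp$. Since $((1+c_0)/2)^2\ge c_0$, Fact C with $t=(1-c_0)/2$ gives $\sigma(X)\le C_1e^{-\kappa'd}$ for an absolute $\kappa'>0$.

For $u\notin X$, Fact B in $u^\perp$ shows that a random basis with $v_1=\pm u$ has $v_2,\dots,v_d\in\mathcal D$ with positive probability. Bob's weights sum to one, so Lemma 2(b) gives
$$f(u)=1-\frac{d-1}{d}=\frac1d\qquad\text{for almost every }u\in\mathcal C_1\setminus X.$$
By Lemma 2(a), almost every $U\in A$ with no vector in $X$ has the Born weights.

For any message, whether or not $\mu(A)\ge e^{-\kappa d}$, we conclude that
$$\mu\{U\in A:\alpha_U\ne(1/d,\dots,1/d)\}\le\max(e^{-\kappa d},\,dC_1e^{-\kappa'd})\le C_2e^{-2\delta d}$$
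for suitable absolute $C_2,\delta>0$. There are at most $2^{\delta d+1}$ messages of length at most $\delta d$. Sum over them and average over $\lambda$. ∎

## Approximate Agreement is Not Enough

Experiments never confirm a prediction exactly. The next theorem allows an error that does not shrink with $d$.

**Theorem 2.** *Fix $\varepsilon,\eta\in(0,1)$, and let $d$ be a sufficiently large power of two. In every hybrid model with error $\varepsilon$ and $\ell\le d^{1-\eta}$ in every run, for $U\sim\mu$,*
$$\mathbb E\Big[1-\frac Nd\Big]\le\mathbb E\,\frac12\sum_a\Big|\alpha_a-\frac1d\Big|\le\frac{100\,\varepsilon^{1/3}}{\sqrt\eta}.$$

*Proof.* The first inequality holds because each missing outcome has a deficit of $1/d$. For the second, put $\zeta=\eta/4$ and $I=2d^{1-\eta}$, which bounds the entropy of $m$ in nats. All $o(1)$ terms are uniform over models, for fixed $\varepsilon$ and $\eta$.

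*Blocks.* Let $k\le d$ be a power of two. Independently of $(\lambda,U)$, partition the outcomes uniformly at random into blocks $B_j$ of size $k$, and put $E_j=U_{B_j}$. On each $B_j$, Bob will use a basis of $E_j$, chosen with fresh randomness.

Let $\mathcal F$ comprise $\lambda$, the partition, the spaces $E_j$ and $m$. Then $V$ is independent of $U$ given $\mathcal F$. Let $K_j$ be the relative entropy, with respect to the uniform law, of Alice's basis of $E_j$ given $\mathcal F$. Before conditioning on $m$, these bases are independent and uniform. The chain rule for mutual information therefore gives
$$\mathbb E\sum_jK_j\le I.\tag{4}$$
Since $p$ vanishes between different blocks, $\pi$ gives such pairs expected mass at most $\varepsilon$. Hence
$$\mathbb E\sum_j|\alpha(B_j)-\beta(B_j)|\le2\varepsilon.\tag{5}$$

*Step 1: large weights.* Let $k\ge d^\zeta$, and put $w_-=kd^{\zeta-1}$ and $w_+=kd^{3\zeta-1}$. We claim that
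$$\mathbb E\sum_{a:\,w_-\le\alpha_a\le w_+}\alpha_a\le46\,\varepsilon^{2/3}+o(1).\tag{6}$$

Let $a_j$ be the first outcome of largest weight in $B_j$, and let $r_j=\alpha(B_j)-\alpha_{a_j}$. Then $\alpha(B_j)r_j\le\sum_{a\ne a'\in B_j}\alpha_a\alpha_{a'}$. Two given outcomes share a block with probability at most $k/d$, independently of $\alpha$. Thus
$$\mathbb E\sum_{j:\,\alpha(B_j)\ge w_-/4}r_j\le\frac{4k}{w_-d}=o(1).\tag{7}$$

Let Bob's basis of each $E_j$ be uniform. Put $\tau=\varepsilon^{1/3}$ and $\varphi(x)=(1-|x|/\tau)_+$, and use the test
$$T(a,b)=\varphi(\sqrt k\,\langle u_a,v_b\rangle).$$
Let $Z$ be $\sqrt k$ times a coordinate of a uniform point of $S^{k-1}$, and put $q=\mathbb E\varphi(Z)$. As $Z$ tends to a standard normal variable, $q\ge\tau/5$ for large $d$. The quantum mean of $T$ is $\mathbb E[Z^2\varphi(Z)]\le\tau^2q$, so
$$\mathbb E\sum_{a,b}T(a,b)\pi(a,b)\le\tau^2q+\varepsilon.\tag{8}$$

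Call block $j$ *quiet* if $K_j\le k/\ln^2d$. For a unit vector $e\in E_j$, the uniform mean of $\exp(k\langle u_a,e\rangle^2/4)$ is at most $\sqrt2$, by comparison with Gaussian moments. Apply the inequality $\mathbb E_\nu Y\le D(\nu\|\nu_0)+\ln\mathbb E_{\nu_0}e^Y$ to $Y=\max_{a\in B_j}k\langle u_a,e\rangle^2/4$. In a quiet block this gives
$$\mathbb E[k\langle u_{a_j},e\rangle^2\mid\mathcal F]\le4\big(K_j+\ln(\sqrt2\,k)\big)\le8k/\ln^2d .$$
Therefore
$$F_j(v)=\mathbb E[\varphi(\sqrt k\langle u_{a_j},v\rangle)\mid\mathcal F]$$
has Lipschitz constant at most $\sqrt{8k}/(\tau\ln d)$ on the sphere of $E_j$. Its spherical mean is $q$.

By Lévy's concentration inequality [22], $F_j(v_b)<q/2$ has probability at most $2\exp(-c\,\tau^2q^2\ln^2d)=o(1/d)$, with $c>0$ absolute. So with probability $1-o(1)$, we have $F_j(v_b)\ge q/2$ for every quiet $j$ and every $b\in B_j$.

Let $\mathcal H$ be the set of quiet blocks with $\beta(B_j)\ge w_-/2$, and put $h=\mathbb E\sum_{j\in\mathcal H}\beta(B_j)$. Both $\mathcal H$ and $\beta$ are determined by $(\mathcal F,V)$. Hence
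$$\frac q2h-o(1)\le\mathbb E\sum_{j\in\mathcal H}\sum_{b\in B_j}\beta_b\,T(a_j,b)\le\tau^2q+2\varepsilon+\mathbb E\sum_{j\in\mathcal H}r_j .$$
The second inequality splits $\beta_b$ into mass paired with $a_j$, with other blocks, and with the rest of $B_j$, and then uses (8).

If $j\in\mathcal H$ and $\alpha(B_j)<w_-/4$, then $r_j\le\beta(B_j)-\alpha(B_j)$. So (5) and (7) bound the last expectation by $2\varepsilon+o(1)$. It follows that
$$h\le2\tau^2+8\varepsilon/q+o(1)\le42\,\varepsilon^{2/3}+o(1).$$

Any block contributing to (6) has $\alpha(B_j)\ge w_-$. There are three cases.

- If $\beta(B_j)<w_-/2$, it contributes at most $2|\alpha(B_j)-\beta(B_j)|$.
- If $j\in\mathcal H$, it contributes at most $\beta(B_j)+|\alpha(B_j)-\beta(B_j)|$.
- Otherwise it is not quiet, and contributes at most $w_++r_j$.

By (4), the expected number of blocks that are not quiet is at most $I\ln^2d/k$, and $w_+I\ln^2d/k=o(1)$. Together with (5) and (7), this bounds (6) by $h+4\varepsilon+o(1)$ and proves the claim.

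Now take for $k$ the least power of two at least $d^{i\zeta}$, for $1\le i\le\lfloor1/\zeta\rfloor$. For large $d$ the resulting intervals $[w_-,w_+]$ cover $[w_0,1]$, where $w_0=2d^{2\zeta-1}$. Put $\alpha'_a=\min(\alpha_a,w_0)$ and $\xi=1-\sum_a\alpha'_a$. Then
$$\mathbb E\,\xi\le184\,\varepsilon^{2/3}/\eta+o(1).\tag{9}$$

*Step 2: small weights.* Take $k=2$ and run a chained Bell test, as in [12, 13], in each plane. Let $L=\lceil3\varepsilon^{-1/3}\rceil$. Fix an angular coordinate in each $E_j$, depending measurably on that plane alone. Let $e_i$ be the line at angle $i\pi/2L$. Bob chooses $y_j$ uniformly from $\{0,\dots,L-1\}$ and measures $(e_{y_j},e_{y_j+L})$.

Exactly one of Alice's two lines has its angle in $[0,\pi/2)$, say in $[x_j\pi/2L,(x_j+1)\pi/2L)$. Let $D_j$ be the weight of that line minus the weight of the other.

Holding Bob's other choices fixed, let $G_j(y)=\beta(e_y)-\beta(e_{y+L})$ when $y_j=y$, and set $G_j(L)=-G_j(0)$. Define
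$$\Delta_j=|D_j-G_j(x_j)|+|D_j-G_j(x_j+1)|.$$

Call the block *aligned* if $y_j\equiv x_j$ or $x_j+1\pmod L$. This has probability $2/L$. Each of Alice's lines then has a partner line within angle $\pi/2L$. Call a pair of outcomes *mismatched* if its members lie in different blocks, or are non-partners in an aligned block. The expected quantum mass of mismatched pairs is at most $(2/L)(\pi/2L)^2\le5/L^3$.

The absolute weight differences between partners sum to at most twice the $\pi$-mass of mismatched pairs. Averaging over each $y_j$ gives
$$\frac1L\,\mathbb E\sum_j\Delta_j\le2(5/L^3+\varepsilon).\tag{10}$$

Suppose $K_j\le1/(2L^2)$, and condition on $\mathcal F$ and Bob's other choices. Then $G_j$ is a fixed function. By Pinsker's inequality, every value of $x_j$ has probability at least $1/2L$. Since $\Delta_j\ge|G_j(x_j)-G_j(x_j+1)|$ and $G_j(L)=-G_j(0)$,
$$2\max_x|G_j(x)|\le\sum_{x=0}^{L-1}|G_j(x)-G_j(x+1)|\le2L\,\mathbb E\Delta_j .$$
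So, under this conditioning, $\mathbb E|D_j|\le(1+L)\mathbb E\Delta_j\le2L\,\mathbb E\Delta_j$.

By (4), the other planes number at most $2L^2I$ in expectation, and $2L^2Iw_0=o(1)$. Writing $B_j=\{a,a'\}$ and using (10), we obtain
$$\mathbb E\sum_j|\alpha'_a-\alpha'_{a'}|\le20/L+4\varepsilon L^2+o(1)\le71\,\varepsilon^{1/3}+o(1).$$
The pairing is uniform and independent of $\alpha$. The left side is therefore at least $\frac12\mathbb E\sum_a|\alpha'_a-\bar\alpha'|$, where $\bar\alpha'=(1-\xi)/d$. Also,
$$\frac12\sum_a|\alpha_a-1/d|\le\xi+\frac12\sum_a|\alpha'_a-\bar\alpha'| .$$
With $x=\varepsilon^{1/3}/\sqrt\eta$, (9) now bounds the expectation of the left side by $184x^2+71x+o(1)$. If $x<1/100$, this is at most $100x$ for large $d$. Otherwise the theorem is trivial. ∎

## Conclusion

Every run covered by Theorem 1 has either $N=d$ or $\ell>\delta d$. Monotonicity of the score gives the following.

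**Corollary.** *For every counter-intuitiveness score and every exact hybrid model, with $U\sim\mu$,*
$$\mathbb E\,J(N,\ell)\ge(1-Ce^{-\delta d})\min\{J(d,0),\,J(1,\delta d)\}.$$

Everett's model scores $J(d,0)$. It is thus minimally counter-intuitive, up to an exponentially small relative correction, whenever $J(d,0)\le J(1,\delta d)$.

For a linear score $J=N+y\ell$ and large $d$, the picture is complete up to a logarithm. Many worlds is optimal in this sense when $y\ge1/\delta$. Collapse beats it when $y$ is below a constant multiple of $1/\log d$. For every $y$, the better of the two is within a factor $O(\log d)$ of every hybrid. Table 1 summarizes the costs.

| Model | Worlds (cohesion) | Bits (contact) |
| --- | --- | --- |
| Many worlds, exact | $d$ | $0$ |
| Collapse, exact | $1$ | $O(d\log d)$ on average |
| Any exact model that always omits a world | at most $d-1$ | $\Omega(d)$ on average |
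| Collapse, error $\varepsilon$ | $1$ | $O(d\log(3/\varepsilon))$ |
| Any model of error $\varepsilon$ omitting a mean fraction above $100\varepsilon^{1/3}/\sqrt\eta$ of the worlds | fewer than $d$ on average | more than $d^{1-\eta}$ in some run |

Table 1. Core Object Knowledge and the Cost of Each Model, for Large $d$

The optimality asserted in [2] therefore holds under an explicit condition, and against all hybrids rather than one rival. The asymmetry asserted there does not follow from these two principles alone. A strong attachment to contact selects many worlds, and a strong attachment to cohesion selects collapse.

These results have limits. They concern Alice's weights, maximally entangled states and one-way influence. Two-way exchanges remain open, and we have not optimized the constants. Which score physicists actually use is an empirical question that we have not tested.
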